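\documentclass[11pt,a4paper]{article}

\usepackage[margin=2.5cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage{hyperref}

\theoremstyle{definition}
\newtheorem{theorem}{Theorem}
\newtheorem{definition}{Definition}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Sph}{\mathbb{S}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\V}{\mathcal{V}}
\DeclareMathOperator{\Del}{Del}
\DeclareMathOperator{\inj}{inj}
\newcommand{\step}[1]{\par\medskip\noindent\textbf{#1}\ }

\title{A four-point obstruction to Delaunay triangulations\\
in every dimension above two}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
  Boissonnat, Dyer, Ghosh and Martynchuk have shown that in each
  dimension $m>2$ some compact Riemannian manifold carries generic
  nets, at all small scales, whose Delaunay complexes fail to
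  triangulate it, and that the failure survives small perturbations.
  We give a simpler proof. The manifold is the product of a round
  $(m-1)$-sphere and a circle, and the same four points serve in all
  dimensions. One inequality of spherical trigonometry produces a
  Delaunay edge with too few cofaces, and stability follows from
  compactness.
\end{abstract}

\section{Delaunay complexes on Riemannian manifolds}

Let $\M$ be a compact connected Riemannian $m$-manifold without
boundary, with geodesic distance $d$, and let $P\subset\M$ be finite.
Write $d(x,P)$ for the distance from $x$ to a nearest point of $P$.
The \emph{Voronoi face} of a nonempty subset $\sigma\subset P$ is
\[
  \V(\sigma)=\{x\in\M \mid d(x,p)=d(x,P)\text{ for all }p\in\sigma\}.
\]
Its points are the centres of the open balls that miss $P$ and have
$\sigma$ on their boundary. The sets $\sigma$ with
$\V(\sigma)\neq\emptyset$ are the \emph{Delaunay simplices}, and they
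form an abstract simplicial complex, the \emph{Delaunay complex}
$\Del_\M(P)$. This complex \emph{triangulates} $\M$ when its geometric
realisation $|\Del_\M(P)|$ is homeomorphic to $\M$.

For a generic point set in Euclidean space, the same construction
triangulates the convex hull, by a theorem of Delaunay~\cite{Del34}.
On a closed surface it gives a triangulation once the generic sample
is dense enough~\cite{Lei99,DZM08}, and Leibon and
Letscher~\cite{LL00} announced such a result in all dimensions.
Boissonnat, Dyer and Ghosh~\cite[Appendix~A]{BDG13} found a
counterexample. Boissonnat, Dyer, Ghosh and Martynchuk~\cite{BDGM18}
then showed that a single manifold can carry stable counterexamples at
all small scales. Their construction descends from the sliver examples
of Cheng, Dey and Ramos~\cite{CDR05} and of Boissonnat, Guibas and
Oudot~\cite{BGO09} for the restricted Delaunay complex.

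The proof in~\cite{BDGM18} deforms a flat three-dimensional metric by
a bump function. Estimates of geodesic distances are used to tune a
tetrahedron until it has two circumcentres. Their stability comes from
the implicit function theorem, after a Jacobian computation and a mean
value argument that selects a parameter where the Jacobian is nonzero.
The defect of the complex is then read from the Voronoi edges, and a
configuration of $m+1$ points is indicated for $m>3$.

Here we prove the same theorem (Theorem~\ref{thm:main}) without these
steps. We keep from~\cite{BDGM18} the arrangement of four points near
the corners of a square, and the lens-shaped Voronoi face that it
creates. We change two things. First, we work in
$\Sph^{m-1}\times\Sph^1$, where distances are explicit. Second, we
detect the defect at an edge. We need only that one edge is present in
the complex and that certain triangles are absent. Both facts follow
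from conditions that are open by compactness, so no circumcentre has
to be located or followed under perturbation, and the dimension plays
no role until the final contradiction. We also prove that the four
points can be completed to a generic net, a step that is treated only
briefly in~\cite{BDGM18}.

\section{A qualitative picture}

This section explains the idea; the proof in Section~\ref{sec:proof}
does not depend on it.

Take a square in $\R^3$ with centre $o$ and diagonals $pw$ and $uv$.
With respect to these four points, the Voronoi face of $\{p,w\}$ is
the line through $o$ perpendicular to the square. If $p$ and $w$ move
slightly towards each other, the line widens to a strip, bounded by
the cells of $u$ and $v$. The strip is infinite, so in a dense sample
other points must cut off its ends. Those points complete the ring of
tetrahedra around the edge $pw$.

Now put the square in $\Sph^2\times\Sph^1$, with $pw$ along the circle
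and $uv$ in the sphere through $o$. Let $r$ be the distance from $o$
to the corners, and let $x$ be a point of that sphere at a small
distance $s>0$ from $o$. The distance from $x$ to $p$ and to $w$ is
exactly $\sqrt{s^2+r^2}$, because the metric is a product. The
distance from $x$ to the nearer of $u$ and $v$ is strictly smaller,
because the sphere is positively curved. So the line has collapsed to
the single point $o$. When $p$ and $w$ move together, this point opens
into a tiny lens, which the cells of the other sample points cannot
reach. The edge $pw$ is then Delaunay, but only $u$ and $v$ can form
triangles with it, and two vertices cannot surround an edge in a
$3$-manifold.

In dimension $m$ the line becomes an $(m-2)$-plane. It collapses to a
point for the same reason, so four points still suffice.

\section{An obstruction in the product of a sphere and a circle}
\label{sec:proof}

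We use the same notions of genericity and of sampling
as~\cite{BDGM18}.

\begin{definition}
  A finite subset $P$ of a Riemannian $m$-manifold is \emph{generic}
  if the boundary of every geodesic ball, empty or not, contains at
  most $m+1$ points of $P$.
\end{definition}

The set $P$ is an \emph{$\epsilon$-net} if $d(x,P)<\epsilon$ for all
$x\in\M$, and distinct points of $P$ are at least $\epsilon$ apart.
We write $\inj(\M)$ for the injectivity radius; geodesics shorter than
$\inj(\M)$ are minimising.

As in~\cite{BDGM18}, a \emph{perturbation} of $P$ is obtained by
displacing its points independently. If $P$ is an $\epsilon$-net and
$\rho\leq\epsilon/2$, the open $\rho$-balls about its points are
disjoint, so a perturbation at Hausdorff distance less than $\rho$
from $P$ has exactly one point in each of them. Every $\epsilon$-net
that close to $P$ is of this form.

\begin{theorem}[{\cite[Theorem 1]{BDGM18}}]
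  \label{thm:main}
  For each $m>2$ there is a compact Riemannian $m$-manifold $\M$ with
  the following property. Whenever $0<\epsilon<\inj(\M)/2$, there is a
  generic $\epsilon$-net $P\subset\M$ whose Delaunay complex does not
  triangulate $\M$. Moreover, for some $\rho>0$, every perturbation of
  $P$ at Hausdorff distance less than $\rho$ from $P$ is again a
  generic $\epsilon$-net whose Delaunay complex does not triangulate
  $\M$.
\end{theorem}

\begin{proof}
  Let $\Sph^{m-1}\subset\R^m$ be the unit sphere, with geodesic
  distance $d_\Sph$, and give
  \[
    \M=\Sph^{m-1}\times(\R/2\pi\Z)
  \]
  the product metric. Squared distances in $\M$ are the sums of the
  squared distances in the factors, and $\inj(\M)=\pi$. We write
  points as $(y,t)$ with $-\pi<t\leq\pi$. Fix $0<\epsilon<\pi/2$ and
  orthonormal vectors $n,e\in\R^m$, and put
  \[
    r=\epsilon/\sqrt2,\qquad o=(n,0),\qquad
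    \gamma(\theta)=n\cos\theta+e\sin\theta.
  \]

  Curvature enters through one inequality, a case of the classical
  comparison between spherical and plane triangles:
  \begin{equation}
    \label{eq:hinge}
    \min_{\pm}\, d_\Sph\bigl(y,\gamma(\pm r)\bigr)^2<s^2+r^2
    \qquad\text{if } s=d_\Sph(y,n)\in(0,\epsilon].
  \end{equation}
  Indeed, the cosines $\langle y,\gamma(\pm r)\rangle$ of these two
  distances have mean
  \[
    \cos s\cos r=\tfrac12\bigl(\cos(s+r)+\cos(s-r)\bigr)
    >\cos\sqrt{s^2+r^2}.
  \]
  The last step applies the strict convexity of
  $\tau\mapsto\cos\sqrt\tau$ on $[0,\pi^2]$ to the distinct points
  $(s\pm r)^2$. Convexity holds because the derivative
  $-\sin\sqrt\tau/(2\sqrt\tau)$ is strictly increasing there.

  \step{The four points.}
  Let $U\subset\M^4$ be the set of quadruples $Q=(p,w,u,v)$ with the
  following properties, where we also write $Q$ for $\{p,w,u,v\}$.
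  \begin{enumerate}[label=(\alph*),itemsep=2pt]
  \item If $q\in\M$ and $d(o,q)\leq r$, then $d(q,Q)<\epsilon$.
  \item If $q,x\in\M$ and $d(x,q)=d(x,p)=d(x,w)=d(x,Q)\leq\epsilon$,
    then $d(q,Q)<\epsilon$.
  \item The distances from $o$ to $p$ and $w$ are less than $r$, those
    from $o$ to $u$ and $v$ are greater than $r$, and the four points
    are pairwise more than $\epsilon$ apart.
  \end{enumerate}
  The set $U$ is open. Indeed, the triples $(Q,q,x)$ that violate (b)
  form a closed subset of the compact space $\M^6$, so its projection
  to $\M^4$ is closed. The same argument applies to (a), and (c)
  consists of strict inequalities.

  To see that $U$ is nonempty, define $Q_\delta$ by
  \[
    p,w=\bigl(n,\pm(r-\delta)\bigr),\qquad
    u,v=\bigl(\gamma(\pm(r+\delta)),0\bigr).
  \]
  We first check (a) and (b) for $Q_0$. For (a), let $q=(y,t)$ and
  $s=d_\Sph(y,n)$, so that $s^2+t^2\leq r^2$. If $s=0$, then $q$ is
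  within distance $r<\epsilon$ of $p$ or $w$. If $s>0$, then
  \eqref{eq:hinge} gives
  \[
    d(q,\{u,v\})^2<s^2+r^2+t^2\leq2r^2=\epsilon^2.
  \]
  For (b), let $x=(y,t)$ and $s=d_\Sph(y,n)\leq d(x,p)\leq\epsilon$.
  Since $d(x,p)=d(x,w)$, either $t=0$ or $t=\pi$. The latter would
  give $d(x,p)\geq\pi-r>\epsilon$. So $t=0$, and
  \[
    d(x,\{u,v\})^2\geq d(x,Q)^2=d(x,p)^2=s^2+r^2.
  \]
  By \eqref{eq:hinge} this forces $s=0$. Thus $x=o$ and $d(o,q)=r$,
  and (a) gives $d(q,Q)<\epsilon$.

  Since (a) and (b) are open conditions, they hold for $Q_\delta$ when
  $\delta>0$ is small. So does (c): the pairwise distances are
  $2(r\pm\delta)$, which are close to $\sqrt2\,\epsilon$, and
  $\sqrt{2r^2+2\delta^2}>\epsilon$. Hence $Q_\delta\in U$.

  \step{The defective edge.}
  Let $P$ be any $\epsilon$-net that contains some $Q=(p,w,u,v)\in U$.
  We show that $\Del_\M(P)$ does not triangulate $\M$.

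  First, $\{p,w\}$ is a Delaunay edge. Every $q\in P\setminus Q$ has
  $d(q,Q)\geq\epsilon$, so (a) and (c) make $p$ and $w$ the two points
  of $P$ nearest to $o$. We now use the argument for edges in
  de~Silva's weak witness theorem~\cite{dS08}. Say
  $d(o,p)\leq d(o,w)$. By the intermediate value theorem, a minimising
  geodesic from $o$ to $w$ contains a point $x$ with $d(x,p)=d(x,w)$.
  Every $q\in P\setminus\{p,w\}$ satisfies
  \[
    d(x,q)\geq d(o,q)-d(o,x)>d(o,w)-d(o,x)=d(x,w),
  \]
  so $x\in\V(\{p,w\})$.

  Second, every Delaunay simplex $\sigma$ containing $\{p,w\}$ is a
  subset of $Q$. Indeed, if $q\in\sigma$ and $x\in\V(\sigma)$, then
  the four distances in the hypothesis of (b) all equal
  $d(x,P)<\epsilon$. Hence $d(q,Q)<\epsilon$, and so $q\in Q$.

  Remove from $|\Del_\M(P)|$ the closed simplices that do not contain
  the edge $pw$. What remains is an open neighbourhood $W$ of the
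  midpoint $z$ of that edge. By the second fact, $W$ is a subspace of
  the solid tetrahedron $T$ with vertex set $Q$, which we realise in
  $\R^3\subset\R^m$. (It does not matter whether $Q$ itself is a
  Delaunay simplex.) By invariance of
  domain~\cite[Theorem~2B.3]{Hat02}, a continuous injection of an
  $m$-manifold without boundary into $\R^m$ has open image. So if
  $|\Del_\M(P)|$ were homeomorphic to $\M$, then $z$ would be an
  interior point of $T$ in $\R^m$. This is false, since $z$ lies on an
  edge of $T$.

  \step{Completion to a generic net.}
  We adapt the usual construction of a net as a maximal separated set.
  For $N\geq4$, let $U_N\subset\M^N$ be the open set of tuples whose
  first four entries form an element of $U$, and whose entries are
  pairwise more than $\epsilon$ apart. Then $U_4=U$ is nonempty, while
  $U_N$ is empty for large $N$ because $\M$ is compact. Take the
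  largest $N$ with $U_N\neq\emptyset$.

  Every tuple in $U_N$ is an $\epsilon$-net. Otherwise some $x\in\M$
  is at distance at least $\epsilon$ from all its entries. Push each
  entry at distance exactly $\epsilon$ a little further along the
  minimising geodesic from $x$. The tuple stays in the open set $U_N$,
  and since $\epsilon<\inj(\M)$, all its entries are now more than
  $\epsilon$ from $x$. Appending $x$ gives an element of $U_{N+1}$, a
  contradiction.

  Genericity is a routine dimension count. The $(m+2)$-tuples whose
  entries are equidistant from some point form a set
  $D\subset\M^{m+2}$, which is closed by compactness. It lies in the
  image of the smooth map
  \[
    (x,R,\xi_1,\dots,\xi_{m+2})\longmapsto
    \bigl(\exp_x(R\xi_1),\dots,\exp_x(R\xi_{m+2})\bigr),
  \]
  where $x\in\M$, $R\in\R$, and the $\xi_i$ are unit tangent vectors
  at $x$. The domain is a manifold of dimension
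  $m+1+(m+2)(m-1)=m(m+2)-1$, one less than that of $\M^{m+2}$, so $D$
  has measure zero. Apply this to each choice of $m+2$ of the $N$
  entries. Removing a closed null set from $U_N$ thus leaves a
  nonempty open set $G$ of generic tuples.

  Every tuple in $G$ is a generic $\epsilon$-net that contains an
  element of $U$, so its Delaunay complex does not triangulate $\M$.
  Choose $P\in G$, and choose $\rho\in(0,\epsilon/2]$ so that the
  product of the open $\rho$-balls about the entries of $P$ lies in
  $G$. This proves both assertions.
\end{proof}

\section{Discussion}

The assumption $m>2$ was used only to place a tetrahedron in $\R^m$.
On a surface, an edge that forms triangles with just two other
vertices is what a triangulation requires, in agreement with the
positive results of~\cite{Lei99,DZM08}.

The example of~\cite{BDGM18} also exhibits a small simplex with two
circumcentres. That fact is of independent interest, but it is not
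part of Theorem~\ref{thm:main}, and the proof above neither uses it
nor establishes it. Much of the saving comes from never asking which
tetrahedra are Delaunay.

The manifold $\Sph^{m-1}\times\Sph^1$ is homogeneous, and even a
symmetric space. Hansen~\cite{Han24} observed that the manifold
of~\cite{BDGM18} is not homogeneous, and raised the possibility that
Voronoi diagrams behave better on homogeneous spaces. For the question
of whether the dual complex is a triangulation, our example shows that
homogeneity does not help. Even on such spaces one needs more control
of the sample than density, separation and genericity provide, as in
the perturbation algorithm of Boissonnat, Dyer and Ghosh~\cite{BDG18}.

\end{document}
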